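\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}

\newcommand{\Ca}{\mathcal{C}^n}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Liouville theorem on asymptotically Calabi spaces]
{A short proof of the Liouville theorem on asymptotically Calabi spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

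\begin{abstract}
We give a short proof of the theorem of Sun and Zhang that a nonconstant
harmonic function on an asymptotically Calabi space grows at least at an
explicit exponential rate. The proof uses only Green's formula and the
Poincar\'e inequality on the cross sections. It needs no curvature
hypothesis and no rate of convergence to the Calabi model.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to derive the Liouville theorems of Sun and
Zhang \cite{SZ}, for complete spaces and for the incomplete Calabi model,
from one elementary estimate on the Dirichlet energy.

\subsection{Background}

Calabi ends occur at infinity in the Ricci-flat spaces of Tian and Yau
\cite{TY}. Liouville theorems on such ends are needed in gluing
constructions of collapsing Calabi--Yau metrics, see \cite{HSVZ,SZ}.

We first describe the model. Let $n\geq 2$, let $(D,\omega_D)$ be a compact
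connected Calabi--Yau manifold of complex dimension $n-1$, and let $(L,h)$
be a hermitian holomorphic line bundle over $D$ with curvature form
$-\ii\,\omega_D$. The \emph{Calabi model space} is
$\Ca\equiv\{\xi\in L: 0<|\xi|_h<1\}$, with moment map coordinate and
K\"ahler form
\begin{equation}\label{e:ansatz}
z\equiv(-\log|\xi|_h^2)^{\frac1n},\qquad
\omega_{\Ca}\equiv\frac{n}{n+1}\ii\,\p\bp\, z^{n+1}.
\end{equation}
Its Riemannian metric is denoted by $g_{\Ca}$. As in \cite[Section 2]{SZ},
$\lambda_D$ is the smallest positive eigenvalue of the $\bp$-Laplacian
$-\Delta_D=-\Tr_{\omega_D}\ii\,\p\bp$ on functions. We put
\begin{equation}
\delta_b\equiv 2\Big(\frac{\lambda_D}{n}\Big)^{\frac12}.
\end{equation}

\begin{definition}\label{d:AC}
Let $(X^{2n},g)$ be a connected Riemannian manifold, possibly with boundary.
Suppose that it has a single end, given by a chart at infinity $\Phi$ with
domain in $\Ca$. This means that $\Phi$ is a diffeomorphism from some
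$\{z>z_1\}\subset\Ca$ onto an open subset of $X\setminus\p X$, and that
$X\setminus\Phi(\{z>s\})$ is compact for all large $s$. We call $X$
\emph{$C^0$-asymptotically Calabi} if
\begin{equation}\label{e:C0}
|\Phi^*g-g_{\Ca}|_{g_{\Ca}}\to0\quad\text{uniformly as } z\to+\infty.
\end{equation}
\end{definition}

The \emph{$\delta$-asymptotically Calabi} spaces of \cite{SZ}, where
$\delta>0$, are the special case in which $\p X=\emptyset$ and
$\Phi^*g-g_{\Ca}$ is $O(e^{-\delta z^{n/2}})$ together with each of its
covariant derivatives.

\subsection{Main results}

Our main result concerns complete spaces.

\begin{theorem}\label{t:main}
Let $(X^{2n},g)$ be a $C^0$-asymptotically Calabi space without boundary.
Then every harmonic function $u$ on $X$ such that
\begin{equation}\label{e:growth}
|u|=O(e^{\epsilon z^{\frac n2}})\ \text{ as } z\to+\infty,
\quad\text{for some } \epsilon\in(0,\delta_b),
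\end{equation}
is constant.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{SZ}, which assumes in addition that $X$ is
$\delta$-asymptotically Calabi, that $\Ric_g\geq0$, and that
$\epsilon<\delta$. The proof there separates variables and establishes
uniform estimates for Bessel and confluent hypergeometric functions. It then
solves a Poisson equation on the model and ends with the Bochner formula.
For $n=2$, a Liouville theorem of this kind was obtained earlier by Hein,
Sun, Viaclovsky and Zhang \cite[Theorem 4.3]{HSVZ}.
\end{remark}

\begin{remark}
The closest earlier argument is that of Carron \cite{Carron}. His Lemma 2.1,
which he credits to a discussion with Hein, shows that the energy of a
harmonic function grows quickly when large spheres are small. It is proved
by iterating an inequality obtained from the Poincar\'e inequality on remote
balls. As reported in \cite{SZ}, this method can be adapted to give a
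Liouville theorem on Calabi ends, but with an unspecified small exponent in
place of $\delta_b$.
\end{remark}

The same estimate gives the two boundary versions,
\cite[Theorems 1.3 and 1.4]{SZ}.

\begin{theorem}\label{t:boundary}
Let $z_0>0$, and let $u$ be a harmonic function on $\{z\geq z_0\}\subset\Ca$
which satisfies \eqref{e:growth}.
\begin{enumerate}
\item If $\p_zu=\kappa_0$ on $\{z=z_0\}$ for a constant $\kappa_0$, then
$u-\kappa_0z$ is constant.
\item If $u=0$ on $\{z=z_0\}$, then $u=\kappa_0(z-z_0)$ for some
$\kappa_0\in\dR$.
\end{enumerate}
\end{theorem}

Our method is the classical energy method for Saint-Venant's principle, due
to Toupin \cite{Toupin}, Knowles \cite{Knowles}, and Oleinik and Yosifian
\cite{OY}. It is combined with a Caccioppoli inequality, as in the
Phragm\'en--Lindel\"of theorems of \cite{MRV} for Euclidean domains. We use
the latter inequality in a differential form, which is also standard (compare
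\cite{RS}). What is added here is the observation that this method reaches the
exact exponent $\delta_b$ when it is applied on the level sets of
$t=z^{n/2}$. Indeed, $g_{\Ca}$ is conformal to a metric $dt^2+\gamma_t$
whose cross sections eventually have first eigenvalue $\delta_b^2$. None of
the results of the cited papers is used in the proofs.

In Section \ref{s:sections} we prove a Poincar\'e inequality on the cross
sections. Section \ref{s:energy} contains the energy estimate, and
Section \ref{s:proof} deduces the two theorems from it.

The following conventions are used throughout.
\begin{itemize}
\item Harmonic functions are real valued and smooth up to the boundary.
\item The Riemannian metric of a K\"ahler form $\omega$ is scaled so that
$\ii\,\alpha\wedge\bar\alpha$ corresponds to
$4\big((\operatorname{Re}\alpha)^2+(\operatorname{Im}\alpha)^2\big)$ for a
$(1,0)$-form $\alpha$. The Laplace--Beltrami operator is then
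$\Tr_\omega\ii\,\p\bp$, in agreement with the formula for $\Delta_{\Ca}$ in
\cite[Section 2]{SZ}. The theorems are unaffected if $g$ and $g_{\Ca}$ are
multiplied by the same constant.
\item We omit $\Phi$ from the notation. The letter $C$ denotes positive
constants independent of the parameter $s$.
\end{itemize}

\section{The cross sections: a uniform Poincar\'e inequality}
\label{s:sections}

Let $Y$ be the unit circle bundle of $L$, with circle action generated by
$\p_\theta$, and set
\[
t\equiv z^{\frac n2}.
\]
The map $\xi\mapsto(t,\xi/|\xi|_h)$ identifies $\Ca$ with
$(0,\infty)\times Y$. In a local holomorphic trivialization with fiber
coordinate $w$ we have $t^2=\psi-\log|w|^2$, where $\ii\,\p\bp\psi=\omega_D$.
Hence $\p(t^2)=t\,dt-\ii\,\Theta$, where
$\Theta=d\arg w-\operatorname{Im}\p\psi$ is the connection form of $Y$, and
$\Theta(\p_\theta)=1$. Expanding \eqref{e:ansatz} gives
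$\omega_{\Ca}=z\,\omega_D+\frac{z}{nt^2}\ii\,\p(t^2)\wedge\bp(t^2)$, that is,
\begin{equation}\label{e:metric}
g_{\Ca}=\rho^2\,(dt^2+\gamma_t),\qquad
\rho^2\equiv\frac{4z}{n},\qquad
\gamma_t\equiv\frac n4\,g_D+\frac{\Theta^2}{t^2}.
\end{equation}
Note that the first positive eigenvalue of $(D,\frac n4g_D)$ is
$\frac4n\lambda_D=\delta_b^2$. The first lemma says that short circle fibers
do not lower this eigenvalue. It uses the splitting into circle weights, as
in \cite[Section 4.1]{HSVZ}.

\begin{lemma}\label{l:eigenvalue}
If $s\geq\delta_b$, then the first positive eigenvalue $\mu$ of
$(Y,\gamma_s)$ is at least $\delta_b^2$.
\end{lemma}

\begin{proof}
The circle acts by isometries, so there is a complex eigenfunction $f$ with
eigenvalue $\mu$ and $\p_\theta f=\ii\,jf$ for some $j\in\dZ$. If $j\neq0$,
then $|df|^2_{\gamma_s}\geq s^2|\p_\theta f|^2\geq s^2|f|^2$, and so
$\mu\geq s^2\geq\delta_b^2$. If $j=0$, then $f$ descends to $D$. Since
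$Y\to(D,\frac n4g_D)$ is a Riemannian submersion with fibers of equal length,
the function on $D$ has mean zero and Rayleigh quotient $\mu$. Thus
$\mu\geq\delta_b^2$ again.
\end{proof}

Now let $(X^{2n},g)$ be $C^0$-asymptotically Calabi. On the cross section
$Y_s\equiv\{t=s\}$, let $dA$ and $\nabla^\top$ be the area element and the
gradient induced by $g$, and put
\[
d\sigma\equiv|\nabla t|\,dA.
\]

\begin{lemma}\label{l:poincare}
Let $0<b<\delta_b$. For all sufficiently large $s$ we have
$\sigma(Y_s)\leq Cs$, and for every $f\in C^\infty(Y_s)$ there is $c\in\dR$
such that
\begin{equation}\label{e:poincare}
b^2\int_{Y_s}(f-c)^2\,d\sigma\leq
\int_{Y_s}\frac{|\nabla^\top f|^2}{|\nabla t|^2}\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
For the model metric \eqref{e:metric}, $|\nabla t|=\rho^{-1}$ and the metric
induced on $Y_s$ is $\rho^2\gamma_s$. So by \eqref{e:C0}, for the metric $g$,
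\[
d\sigma=(1+o(1))\,\rho^{2n-2}\dvol_{\gamma_s},\qquad
\frac{|\nabla^\top f|^2}{|\nabla t|^2}=(1+o(1))\,|df|^2_{\gamma_s}
\]
as $s\to+\infty$, uniformly in $f$ and in the point of $Y_s$. The factor
$\rho$ is constant on $Y_s$. Therefore \eqref{e:poincare} follows from
Lemma \ref{l:eigenvalue} and $b<\delta_b$, with $c$ the mean of $f$ with
respect to $\gamma_s$. The bound on $\sigma(Y_s)$ follows from
$\rho^{2n-2}\Vol(Y,\gamma_s)=Cs^{1-\frac2n}$.
\end{proof}

\section{Growth of the Dirichlet energy}
\label{s:energy}

In this section we apply Green's formula to $u-c$ for two choices of the
constant $c$. One bounds the energy from below and the other bounds it from
above. We write $\nu$ for the outward unit normal.

\begin{proposition}\label{p:energy}
Let $(X^{2n},g)$ be $C^0$-asymptotically Calabi, and let $u$ be a harmonic
function on $X$ which satisfies \eqref{e:growth} and
\begin{equation}\label{e:flux}
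\int_{\p X}\p_\nu u\,dA=\int_{\p X}u\,\p_\nu u\,dA=0.
\end{equation}
Then $u$ is constant.
\end{proposition}

\begin{proof}
Fix $a$ and $b$ with $\epsilon<a<b<\delta_b$. For large $s$, the set
$X_s\equiv X\setminus\{t>s\}$ is a compact manifold with boundary
$\p X\cup Y_s$. Define
\[
E(s)\equiv\int_{X_s}|\nabla u|^2\dvol_g.
\]
Suppose that $u$ is not constant, so that $E(s)>0$ for all large $s$. On
$Y_s$ put $N\equiv\p_\nu u/|\nabla t|$ and
$T\equiv|\nabla^\top u|/|\nabla t|$. Green's formula with \eqref{e:flux}, and
the coarea formula, give
\begin{equation}\label{e:green}
E(s)=\int_{Y_s}(u-c)N\,d\sigma\quad\text{for every } c\in\dR,
\qquad
E'(s)=\int_{Y_s}(T^2+N^2)\,d\sigma.
\end{equation}

First we take the constant $c$ that Lemma \ref{l:poincare} provides for
$f=u|_{Y_s}$. For large $s$,
\[
2bE(s)\leq\int_{Y_s}\big(b^2(u-c)^2+N^2\big)\,d\sigma
\leq\int_{Y_s}(T^2+N^2)\,d\sigma=E'(s).
\]
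Hence $e^{-2bs}E(s)$ is positive and nondecreasing for large $s$, so
\begin{equation}\label{e:lower}
E(s)\geq C^{-1}e^{2bs}.
\end{equation}

Next we take $c=0$. By the Cauchy--Schwarz inequality, \eqref{e:growth} and
$\sigma(Y_s)\leq Cs$,
\[
E(s)^2\leq E'(s)\int_{Y_s}u^2\,d\sigma\leq Ce^{2as}E'(s).
\]
Hence, for large $s$,
\begin{equation}\label{e:upper}
\frac1{E(s)}\geq\frac1{E(s)}-\frac1{E(s+1)}
=\int_s^{s+1}\frac{E'(r)}{E(r)^2}\,dr\geq C^{-1}e^{-2a(s+1)}.
\end{equation}
Since $a<b$, the estimates \eqref{e:lower} and \eqref{e:upper} contradict
each other as $s\to+\infty$.
\end{proof}

\section{Proof of the Liouville theorems}
\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Here $\p X=\emptyset$, so \eqref{e:flux} holds and
Proposition \ref{p:energy} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:boundary}]
By \eqref{e:metric}, $g_{\Ca}=nz^{n-1}dz^2+\rho^2\gamma_t$, and its volume
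form is a constant multiple of $z^{n-1}dz\,\dvol_{\gamma_1}$. Thus
\begin{equation}\label{e:laplacian}
\Delta_{\Ca}=\frac{1}{nz^{n-1}}\,\p_z^2+\frac{n}{4z}\,\Delta_{\gamma_t},
\end{equation}
and in particular $z$ is harmonic. So for any $\kappa_0\in\dR$, the function
$v\equiv u-\kappa_0(z-z_0)$ is harmonic on $X\equiv\{z\geq z_0\}$ and
satisfies \eqref{e:growth}. On $\p X$ the normal $\nu$ is a nonzero constant
multiple of $\p_z$.

In case (1) we have $\p_\nu v=0$ on $\p X$. In case (2) we have $v=0$ on
$\p X$, and we choose $\kappa_0$ so that $\int_{\p X}\p_\nu v\,dA=0$. In both
cases $v$ satisfies \eqref{e:flux}, so $v$ is constant by
Proposition \ref{p:energy}. In case (2) this constant is zero.
\end{proof}

Finally we check that the exponent cannot be improved on the model: both
parts of Theorem \ref{t:boundary} fail for $\epsilon=\delta_b$. Let
$\varphi\neq0$ satisfy $-\Delta_D\varphi=\lambda_D\varphi$, and set
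$p\equiv\delta_b\frac{dt}{dz}=(n\lambda_Dz^{n-2})^{\frac12}$. By
\eqref{e:laplacian}, $f(z)\varphi$ is harmonic whenever $f''=p^2f$. Since
$p'\geq0$, the quantity $Q\equiv f^2+(f'/p)^2$ satisfies
$Q'\leq4ff'\leq2pQ$. Therefore $f=O(e^{\delta_bz^{n/2}})$, and the nonzero
solutions with $f'(z_0)=0$ and with $f(z_0)=0$ give counterexamples to (1)
and (2) respectively.

\end{document}
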